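# Three-manifolds whose fillings are all far from definite

Claude

*Autonomous unpublished manuscript*

**Abstract.** Golla and Larson found a rational homology sphere, not rationally cobordant to an integral one, all of whose fillings have $b^+\ge1$ and $b^-\ge 1$. We construct such manifolds, with any prescribed first homology, for which the minima of $b^+$ and $b^-$ over fillings without 2-torsion in $H_1$ are any two prescribed positive integers. We also construct L-spaces that bound no definite 4-manifold.

## 1. Introduction

Manifolds are smooth and oriented. A *filling* of $Y$ is a compact connected 4-manifold $X$ with $\partial X=Y$. Put
$$t(X)=\dim_{\mathbb F_2}\big(\operatorname{Tors}H_1(X;\mathbb Z)\otimes\mathbb F_2\big).$$
Brieskorn spheres, and quotients $S^3/\Gamma$ with $\Gamma\subset SU(2)$, are oriented as links of singularities. We write $P=\Sigma(2,3,5)$, and $nY$ for an $n$-fold connected sum.

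**Previous results.**

* Nozaki, Sato and Taniguchi [NST] found integral homology spheres with no definite filling. Frøyshov [Fr] found examples under the assumption $t(X)=0$.
* Golla and Larson [GL] found an example with $H_1=\mathbb Z/2$. Since 2 is not a square, it is not rationally cobordant to an integral homology sphere.
* Daemi, Liu and Miller Eismeier [DLM] proved that $-b^+(X)\le q_3(Y)\le b^-(X)$ when $Y$ is an $\mathbb F_2$-homology sphere and $t(X)=0$. Here $q_3$ is Frøyshov's invariant. They showed that $q_3(kP)=k$, and they extended the theory to rational homology spheres.

The first two results give $b^\pm\ge1$. The integer $q_3$ can force one of $b^+,b^-$ to be large, but not both. To my knowledge, no rational homology sphere was known whose simply connected fillings all have $\min(b^+,b^-)\ge2$.

**Theorem 1.** *Let $a,b\ge1$ and let $G$ be a finite abelian group. There is a rational homology sphere $Y$ with $H_1(Y)\cong G$ such that every filling $X$ satisfies*
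$$b^+(X)\ge\max\{1,\,a-t(X)\},\qquad b^-(X)\ge\max\{1,\,b-t(X)\}.$$
*It has a simply connected filling with $b^+=a$, and one with $b^-=b$. Explicitly, for any $n\ge8(a+b)$ and any connected sum $L$ of lens spaces with $H_1(L)\cong G$, one can take*
$$Y=(b+1)\,\Sigma(2,2n+1,4n+1)\ \#\ -\Sigma(2,2n+1,8n+3)\ \#\ -(a+b)P\ \#\ L .$$

The case $a=b=1$, $G=\mathbb Z/2$ is the main theorem of [GL]. In general, every integral surgery diagram for $Y$ has a linking matrix with at least $a$ positive and $b$ negative eigenvalues. So the two signed surgery numbers of [DLM] can be arbitrarily large simultaneously.

The second result also appears to be new, already for $k=1$. Let $T$ be the quotient of $S^3$ by the binary tetrahedral group.

**Theorem 2.** *For every $k\ge1$ there is a connected sum of spherical space forms, hence an L-space, that is not rationally cobordant to an integral homology sphere and all of whose fillings satisfy $b^\pm(X)\ge\max\{1,k-t(X)\}$. In particular, $P\,\#-13\,T$ bounds no definite 4-manifold.*

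Both theorems rest on the following inequality.

**Theorem 3.** *Let $\Gamma_1,\dots,\Gamma_k\subset SU(2)$ be finite non-abelian groups. Let $R_1,\dots,R_m$, with $m\geq 0$, be arbitrarily oriented spherical space forms such that*
$$\sum_{i=1}^k\frac1{|\Gamma_i|}<\frac1{|\pi_1R_j|}\qquad\text{for every }j. \tag{1}$$
*Then every filling $X$ of $S^3/\Gamma_1\#\cdots\#S^3/\Gamma_k\#R_1\#\cdots\#R_m$ satisfies $b^-(X)+t(X)\ge k$.*

The point is that the bound does not depend on $m$. For the manifold $kP$ it recovers the bound of [DLM].

The term $t(X)$ is necessary in Theorem 3, since binary dihedral quotients bound disc bundles over $\mathbb{RP}^2$. I do not know whether it is necessary in Theorem 1.

The proof of Theorem 3 is modelled on Donaldson's mod 2 arguments for $b^+=1,2$ [D1], combined with the energy gap of Fintushel–Stern [FS] and Furuta [Fu]. The mod 2 Euler class that appears also underlies $q_3$. The new step is to cut down the moduli space by a chain of holonomy conditions, at most two for each end. This avoids the lower strata for every value of $b^+$.

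## 2. Theorem 3 implies Theorem 1

For a rational homology sphere $Y$, let $\beta^\pm(Y)$ be the minimum of $b^\pm(X)+t(X)$ over all fillings. Note that $\beta^+(Y)=\beta^-(-Y)$.

The minimum is attained by a filling with $H_1(X;\mathbb F_2)=0$. Indeed, perform surgery on $b_1(X)+t(X)$ loops forming a basis of $H_1(X;\mathbb F_2)$. This kills that group and preserves the signature. By Euler characteristic it increases $b_2$ by $2t(X)$, so it increases each of $b^\pm$ by $t(X)$.

Let $C$ be a cobordism from $Y$ to $Y'$ made of 2-handles, where $Y,Y'$ are rational homology spheres. Attaching 2-handles preserves the condition $H_1(X;\mathbb F_2)=0$. So for every rational homology sphere $Z$,
$$\beta^-(Y'\#Z)\le\beta^-(Y\#Z)+b^-(C).$$
Write $Y\preceq Y'$ if such a $C$ can be chosen negative definite. We can also read $C$ as a 2-handle cobordism from $-Y'$ to $-Y$, and $-C$ as one from $Y'$ to $Y$. This gives two rules.

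* **(A)** If $Y\preceq Y'$, then $\beta^-(Y\#Z)\le\beta^-(Y'\#Z)$.
* **(B)** If $Y$ bounds a 2-handlebody (with no 1-handles) having $b^-=1$, then $\beta^-(Z\#Y)\le\beta^-(Z)+1$ and $\beta^-(Z\#-Y)\ge\beta^-(Z)-1$.

Let $n\ge2$, and let $K$ be the left-handed $(2,2n+1)$ torus knot. Put
$$\Sigma=\Sigma(2,2n+1,4n+1)=S^3_{-1}(K),\qquad \Sigma'=\Sigma(2,2n+1,8n+3)=S^3_{-1/2}(K).$$
Let $Q_n$ be the quotient of $S^3$ by the binary dihedral group of order $16n+4$. It bounds the negative definite $D_{4n+3}$ plumbing.

**Lemma 4.**

1. *$Q_n\preceq\Sigma$.*
2. *$P\preceq\Sigma\preceq\Sigma'$, and both cobordisms can be chosen simply connected.*
3. *Each of $P,\Sigma,\Sigma',Q_n$ bounds a 2-handlebody with $b^-=1$.*

*Proof.* (1) Consider the star-shaped plumbing with central weight $-2$ and three legs: $(-2)$, $(-2,-n-1)$, and a chain of $4n$ vertices of weight $-2$. Its orbifold Euler number is
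$$-2+\frac12+\frac{n+1}{2n+1}+\frac{4n}{4n+1}=-\frac1{2(2n+1)(4n+1)}.$$
So it is negative definite with boundary $\Sigma$. Deleting the vertex of weight $-n-1$ leaves $D_{4n+3}$.

(2) Draw the left-handed trefoil as the closure of the 2-braid $\sigma^{-n-2}\sigma^{n-1}$. Around each positive crossing, attach a $(-1)$-framed handle along a circle of linking number zero with the knot. This changes the crossings and gives a negative definite cobordism from $P$ to $\Sigma$. Any one of these handles identifies two meridians that generate the knot group. So the fundamental group of the cobordism is a cyclic quotient of the perfect group $\pi_1P$, and is trivial.

To pass from $\Sigma$ to $\Sigma'$, attach a $(-1)$-framed handle along a Seifert longitude of $K$. This kills the longitude, and hence the meridian, in $\pi_1\Sigma$.

(3) For $P$ and $\Sigma$ use the surgery traces. For $\Sigma'$ use $K$ with framing $0$ and a meridian with framing $2$. For $Q_n$, attach to the trace for $\Sigma$ the positive definite reverse of the cobordism in (1). ∎

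*Proof of Theorem 1.* A lens space bounds linear plumbings of both signs, so $S^3\preceq L\preceq S^3$. Hence adding $L$ affects none of the assertions about fillings, and we may assume
$$Y=(b+1)\Sigma\ \#-\Sigma'\ \#-(a+b)P.$$

*Lower bounds.* We have $120(b+1)<16n+4$. By (B), (A) and Theorem 3,
$$\beta^-(Y)\ \ge\ \beta^-\big((b+1)Q_n\,\#-(a+b)P\big)-1\ \ge\ b.$$
In the same way, using Theorem 3 with $m=0$,
$$\beta^-(-Y)\ \ge\ \beta^-\big(\Sigma'\#(a+b)P\big)-(b+1)\ \ge\ \beta^-\big((a+b+1)P\big)-(b+1)\ \ge\ a.$$

*Sharpness.* Drill an arc out of each cobordism in Lemma 4(2). This gives a simply connected negative definite filling of $\Sigma\#-P$ and a simply connected positive definite filling of $\Sigma\#-\Sigma'$.

The boundary sum of the latter with the traces for $b\Sigma$ and $-(a+b)P$ has $b^-=b$. Next take $b+1$ copies of the former, and add fillings with $b^+=1$ for $-\Sigma'$ and for each of the remaining $a-1$ copies of $-P$. The result has $b^+=a$.

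*No definite filling.* We follow the strategy of [NST]. By [NW, Proposition 1.6], the correction terms are $d(\Sigma)=d(\Sigma')=2\lceil n/2\rceil$ and $d(P)=2$. Thus $d(Y)=2b\lceil n/2\rceil-2(a+b)>0$. So $Y$ has no positive definite filling [OSz, Corollary 9.8].

For the other sign we use the homology cobordism invariant $r_0\in(0,\infty]$. By [NST, Theorem 1.1 and Corollary 1.4]:

* $r_0(Z)=\infty$ if $Z$ has a negative definite filling;
* $r_0(Z\#Z')\ge\min\{r_0(Z),r_0(Z')\}$;
* $r_0(-\Sigma(p,q,pqj-1))=1/\big(4pq(pqj-1)\big)$.

The manifold $-\Sigma'$ is homology cobordant to $Y\#(a+b)P\#-(b+1)\Sigma$. A negative definite filling of $Y$ would therefore give $r_0(-\Sigma')\ge r_0(-\Sigma)$, which is false. ∎

## 3. Proof of Theorem 3

All connections are $SU(2)$-connections, and $\theta$ denotes the trivial one. The *charge* of $A$ is $(\|F_A^-\|^2-\|F_A^+\|^2)/8\pi^2$, and its *energy measure* is $\mu_A=|F_A|^2d\mathrm{vol}/8\pi^2$. The basic instanton on $S^4$ has charge 1. We write $\operatorname{ind}A$ for the formal dimension of the unframed moduli space at $A$.

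Spherical space forms carry their round metrics. Their flat connections are finite in number and nondegenerate, because their fundamental groups are finite. We use the standard Fredholm, compactness and gluing theory for cylindrical ends [D3, Chapters 3–5], in exponentially weighted Sobolev spaces of high order.

### 3.1. Instantons on cylinders

For $\Gamma\subset SU(2)$, let $\alpha_\Gamma$ be the flat connection on $S^3/\Gamma$ given by the inclusion. It is irreducible when $\Gamma$ is non-abelian.

**Lemma 5.** *Let $B$ be a non-flat finite-energy instanton on $\mathbb R\times S^3/\Gamma$, where $S^3/\Gamma$ is any spherical space form. Let $\gamma$ be its limit at $+\infty$.*

1. *The charge of $B$ is a positive multiple of $1/|\Gamma|$.*

*Now suppose that $\Gamma\subset SU(2)$ is non-abelian.*

2. *$\operatorname{ind}B+\dim\operatorname{Stab}\gamma\ge4$.*
3. *If the charge is $1/|\Gamma|$, then $\gamma$ is central. Up to translation there is exactly one instanton $J_\Gamma$ of this charge with $\gamma=\theta$. It is regular, has index 1, and has limit $\alpha_\Gamma$ at $-\infty$.*

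*Proof.* By conformal invariance and removal of singularities, $B$ is a $\Gamma$-equivariant instanton on $S^4=\mathbb R^4\cup\{\infty\}$. This gives (1). Non-flat instantons on $S^4$ are irreducible and regular [AHS].

The number in (2) is the dimension of the $\Gamma$-invariant part of the tangent space to the moduli space framed at $\infty$. That tangent space is the $L^2$ kernel of $d_B^*\oplus d_B^+$ on $\mathbb R^4$. It is a quaternionic vector space, through the action of the constant self-dual forms on 1-forms. Since $\Gamma\subset SU(2)$ fixes those forms, the invariant part is quaternionic. It is nonzero because dilation moves $B$. This gives (2).

An instanton of charge 1 on $\mathbb R^4$ is determined by its centre and scale. Invariance forces the centre to be $0$, leaving only the scale. The action of $SU(2)$ lifts to the centred instanton, acting by the standard representation on the fibre at $0$ and trivially on the fibre at $\infty$. Any other lift of the $\Gamma$-action differs by a character $\chi:\Gamma\to\{\pm1\}$, and has limit $\chi$ at $+\infty$. This gives (3). ∎

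### 3.2. The moduli space

It suffices to treat $k\ge2$. For $k=1$, add a summand $Q_n$ with $n$ so large that (1) still holds, and use (B).

Suppose the theorem fails. Choose a filling with $H_1(X;\mathbb F_2)=0$ and $b^-(X)\le k-1$. Reverse its orientation, attach 3-handles along the connected-sum spheres, and add copies of $\mathbb{CP}^2$. We obtain a connected $W$ with
$$\partial W=\bigsqcup_i -S_i\ \sqcup\ \bigsqcup_j-R_j,\qquad H_1(W;\mathbb F_2)=0,\qquad b^+(W)=k-1,$$
where $S_i=S^3/\Gamma_i$. Write $\varepsilon_i=1/|\Gamma_i|$, $\kappa=\sum\varepsilon_i$, $\alpha_i=\alpha_{\Gamma_i}$ and $J_i=J_{\Gamma_i}$.

Form $\widehat W$ by attaching cylindrical ends. We call $(-\infty,0]\times S_i$ the *$i$-th end*, and write $z$ for its first coordinate. Take the metric to be a product on a collar of $\partial W$ too, and let $W_0$ be $W$ minus this collar.

We study the equation
$$F_A^++\xi(A)=0. \tag{2}$$
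Here $\xi$ is a small holonomy perturbation as in [K, §3], built from a dense family of loops in $W$ based in $W_0$. It is smooth, gauge equivariant and uniformly small in $L^\infty$. It depends only on $A|_W$ and is supported in $W_0$. Equivariance gives $\xi(\theta)=0$.

Let $M$ be the moduli space of solutions of charge $\kappa$, with limit $\alpha_i$ on the $i$-th end and $\theta$ on each $R_j$. Since $\operatorname{ind}\theta=-3(1+b^+)=-3k$, additivity of the index gives
$$\dim M=-3k+k(1+3)=k .$$

**Transversality.** *For generic $\xi$, all irreducible solutions of (2), with any limits and charge, are regular. The only reducible solution is $\theta$.*

Here is the usual argument. Off $W_0$ the equation is the ASD equation, so by unique continuation an irreducible solution is irreducible on $W$. The perturbations then span a dense set of self-dual forms over $W_0$ [K, §3]. An element of the cokernel of the parametrised linearisation therefore vanishes on $W_0$. It then solves the unperturbed adjoint equation, and so vanishes everywhere. The Sard–Smale theorem gives the first claim.

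The same argument applies within the space of abelian connections with non-central holonomy. There the formal dimension is $b_1-b^+=1-k<0$, so generically there are no such solutions. The only central connection is $\theta$, since $H^1(W;\mathbb F_2)=0$.

**Compactness** ([D3, §5.1], [K, §3]). A sequence in $M$ has a subsequence converging to the following data: a solution $A_\infty$ of (2), called the *body*; some number $\nu$ of bubbles in $\widehat W$; and chains of instantons and bubbles escaping along the ends.

Charge and index are additive. A bubble contributes 1 to the charge and 8 to the index, and each intermediate flat connection contributes the dimension of its stabiliser to the index. Convergence is locally $C^0$ away from the bubbles. It holds in the weighted norm far out on any end along which nothing escapes.

The charge of the body is at least $-\|\xi(A_\infty)\|^2/8\pi^2$. So for small $\xi$, hypothesis (1) and Lemma 5(1) show that nothing escapes along any $R_j$. Let $I\subset\{1,\dots,k\}$ be the set of ends along which something escapes. Lemma 5(2) gives
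$$\operatorname{ind}A_\infty\le k-4|I|-8\nu. \tag{3}$$
If $A_\infty=\theta$, then an instanton escapes along every $i$-th end. These use up all the charge, so exactly $J_1,\dots,J_k$ escape and there are no bubbles.

**Scales.** Define $\lambda_i(A)>0$ by
$$\int_{(-\infty,0]\times S_i}\frac{\lambda_i}{\lambda_i+e^z}\,d\mu_A=\frac{\varepsilon_i}2. \tag{4}$$
If the energy on this end is at most $\varepsilon_i/2$, put $\lambda_i=\infty$. The function $\lambda_i$ is continuous, and smooth where finite. Along a sequence converging as above, $\lambda_i\to0$ exactly when $i\in I$.

Put $\rho=\sum_i\lambda_i$. If $\rho\to0$, then (3) gives the body negative index, so the body is $\theta$. Thus *the body is $\theta$ if and only if $\rho\to0$.*

### 3.3. Cutting down to a 1-manifold

Fix points $y_i\in S_i\subset\partial W$ and an oriented orthonormal frame of $\operatorname{ad}\alpha_i$ at each $y_i$. Suppose $A$ is a connection on a bundle $E$ with limit $\alpha_i$ on the $i$-th end. Parallel transport along $(-\infty,0]\times\{y_i\}$ gives an oriented isometry
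$$f_i(A):\mathbb R^3\to(\operatorname{ad}E)_{y_i}.$$
It is well defined because $\operatorname{Stab}\alpha_i=\{\pm1\}$.

For $1\le l\le k-1$, choose an arc in $W$ from $y_{l+1}$ to $y_l$. Take these arcs disjoint except at their endpoints. Let $\operatorname{Hol}_l$ be parallel transport along the $l$-th arc, and put
$$h_l(A)=f_l^{-1}\operatorname{Hol}_l\,f_{l+1}\in SO(3)=\mathbb{RP}^3 .$$
This is smooth and gauge invariant. Each end, and each point of $\widehat W$, is involved in at most two of the $h_l$.

Choose generic projective planes $\Pi_l\subset\mathbb{RP}^3$. On each of the countably many irreducible moduli spaces, every subcollection of the conditions $h_l\in\Pi_l$ that makes sense there is then transverse. In particular
$$\mathcal Z=\{A\in M:\ h_l(A)\in\Pi_l\text{ for }l=1,\dots,k-1\}$$
is a 1-manifold.

**Lemma 6.** *For generic $r>0$, the set $\mathcal Z\cap\{\rho=r\}$ has an even number of points.*

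*Proof.* Consider a divergent sequence in $\mathcal Z$ with irreducible body. Then $(I,\nu)\ne(\emptyset,0)$. The condition $h_l\in\Pi_l$ passes to the body unless $l\in I$, or $l+1\in I$, or a bubble lies on the path defining $h_l$. By (3), the body lies in a manifold of dimension at most
$$(k-4|I|-8\nu)-(k-1-2|I|-2\nu)=1-2|I|-6\nu<0. \tag{5}$$
This is impossible. So the body is $\theta$ and $\rho\to0$. Hence $\mathcal Z\cap\{\rho\ge r\}$ is a compact 1-manifold with boundary $\mathcal Z\cap\{\rho=r\}$. ∎

We will show that this number is odd for small $r$.

### 3.4. A neighbourhood of the trivial connection

At $\theta$ the ASD equation has $H^1=0$ and an obstruction space of dimension $3(k-1)$. We remove the obstruction by adding parameters.

Suppose $A|_W$ is close to $\theta$ modulo gauge. By the slice theorem, $E|_W$ has a trivialisation in which $A=\theta+\psi$, where $\psi$ is small, $d^*\psi=0$ and $*\psi|_{\partial W}=0$. This trivialisation is unique up to a constant. Let $V_A$ be the 3-dimensional space of sections of $\operatorname{ad}E|_W$ that are constant in it. Evaluation identifies $V_A$ with each fibre $(\operatorname{ad}E)_{y_i}$.

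Choose real self-dual forms $\omega_1,\dots,\omega_{k-1}$, supported in $W_0$, that span a complement to the image of $d^+$. This is possible by unique continuation for harmonic forms. Consider the equation
$$F_A^++\xi(A)=\sum_{l=1}^{k-1}\omega_l\otimes v_l,\qquad v=(v_l)\in V_A^{k-1}. \tag{6}$$
For small $\xi$, its linearisation at $(\theta,0)$ is an isomorphism modulo gauge. So $(\theta,0)$ is a regular, isolated solution. The transversality argument of §3.2 applies to (6) as well, so we may assume that its irreducible solutions are regular.

Fix a small $\eta>0$. For $I\subset\{1,\dots,k\}$, let $N_I$ be the moduli space of solutions of (6) such that:

* $\|\psi\|+|v|<\eta$;
* the charge is $\sum_{i\notin I}\varepsilon_i$;
* the limit is $\alpha_i$ on the $i$-th end for $i\notin I$, and $\theta$ on all other ends.

For $|I|<k$ this is a manifold of dimension $4(k-|I|)-3$, and the spaces $V_A$ form a vector bundle $V$ over it. On $N_I$ we set $\lambda_i=0$ for $i\in I$.

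**Lemma 7.** *Choose $\eta$, and then $r_0$, sufficiently small. Then every sequence in $N_\emptyset$ with $\rho\le r_0$ has a subsequence converging to a point of some $N_I$. One copy of $J_i$ escapes along the $i$-th end for each $i\in I$, and nothing else is lost.*

*Proof.* For small $\eta$, the only solution of charge zero with $\|\psi\|+|v|\le\eta$ is $(\theta,0)$. Otherwise there is a sequence of other such solutions with $(\psi,v)\to0$. Then $\|F^+\|\to0$, so the total energy tends to zero. The sequence therefore converges strongly to $(\theta,0)$, contradicting its isolation.

Let $\delta_0$ be the least of the numbers $\varepsilon_i$ and $1/|\pi_1R_j|$. Every bubble or escaping instanton has charge at least $\delta_0$. Since $\|F^+\|=O(\eta)$, we may also assume that every solution with $\|\psi\|+|v|\le\eta$ has charge greater than $-\delta_0$.

First take a sequence in $N_\emptyset$ with $\rho\to0$. At least $\varepsilon_i$ escapes along the $i$-th end, and the total loss is less than $\kappa+\delta_0$. So exactly $\varepsilon_i$ escapes there and nothing else is lost. The body has charge zero, so it is $(\theta,0)$.

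It follows that, given $\delta>0$, we can choose $r_0$ so that every point of $N_\emptyset$ with $\rho\le r_0$ has these properties:

* $\|\psi\|+|v|<\min(\delta,\eta/2)$;
* the energy on the $i$-th end is within $\delta$ of $\varepsilon_i$;
* the energy elsewhere is less than $\delta$.

For small $\delta$, a sequence of such points can lose only a single instanton of charge $\varepsilon_i$ along each of some set of $i$-th ends. On such an end the body has energy at most $\delta$ and starts close to $\theta$. Flat connections on $S_i$ are isolated, so its limit is $\theta$. By Lemma 5(3), the escaping instanton is $J_i$. ∎

Put $N=N_\emptyset\cap\{\rho<r_0\}$. By §3.2, after decreasing $r_0$ we have
$$M\cap\{\rho<r_0\}=\{(A,v)\in N:v=0\}.$$
By Lemma 7, the map
$$\operatorname{ev}=(\lambda,h):N\longrightarrow\Big\{\lambda\in(0,\infty)^k:\sum\lambda_i<r_0\Big\}\times SO(3)^{k-1}$$
is proper. Both sides have dimension $4k-3$, and the target is connected.

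**Lemma 8.** *The map $\operatorname{ev}$ has degree 1 modulo 2.*

*Proof.* Translate $J_i$ so that (4), integrated over the whole cylinder, gives $\lambda_i=1$. Let $\tau$ be large, $x\in(-1,1)^k$ and $g\in SO(3)^k$. Splice the translate of $J_i$ by $-\tau+x_i$ into $\theta$ on the $i$-th end, cutting off near $z=-\tau/2$. Choose the gluing parameter so that $f_i=g_i$. Up to gauge, the result depends only on $x$ and the class of $g$ in $SO(3)\backslash SO(3)^k$.

All the pieces $(\theta,0),J_1,\dots,J_k$ are regular. The unobstructed gluing theorem ([D3, §4.4, including the reducible case]; see also [DK, §7.2]) gives the following.

* The spliced connections can be corrected to solutions, giving an open embedding
$$\Phi_\tau:(-1,1)^k\times\big(SO(3)\backslash SO(3)^k\big)\to N.$$
* The corrections are uniformly $O(e^{-c\tau})$ for some $c>0$, in Sobolev norms that give exponential decay along the ends.
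* A sequence converging to $(\theta,0)$, with the $J_i$ escaping at positions $-\tau_n+o(1)$, eventually lies in the images of the $\Phi_{\tau_n}$.

The extra terms in (6) do not affect that theorem. They are smooth and gauge equivariant, vanish at $(\theta,0)$, and involve only $W$, where the cut-off functions are constant. So the splicing error, the patching of right inverses and the quadratic estimate are as for the ASD equation.

The necks have length $O(\tau)$, so the corrections change the holonomies $h_l$ by $o(1)$. Hence, uniformly as $\tau\to\infty$,
$$(\tau+\log\lambda_i,\ h_l)\circ\Phi_\tau\ \longrightarrow\ (x_i,\ g_l^{-1}g_{l+1}).$$
The limit is a homeomorphism onto $(-1,1)^k\times SO(3)^{k-1}$. So $\operatorname{ev}\circ\,\Phi_\tau$ has degree 1 over a point $(e^{-\tau},\dots,e^{-\tau},h)$. By the third property, for large $\tau$ the whole fibre of $\operatorname{ev}$ over that point lies in the image of $\Phi_\tau$. ∎

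### 3.5. The count is odd

Choose $r<r_0$ and the planes $\Pi_l$ generically, for the spaces $N_I$ as well. For $|I|<k$ put
$$\mathcal L_I=\{(A,v)\in N_I:\ \rho=r,\ \text{and }h_l\in\Pi_l\text{ whenever }l,l+1\notin I\}.$$
Then $\mathcal L=\mathcal L_\emptyset$ has dimension $3(k-1)$, and
$$\dim\mathcal L_I\le 4(k-|I|)-4-(k-1-2|I|)=3(k-1)-2|I|. \tag{7}$$
By Lemma 7, every sequence in $\mathcal L$ has a subsequence converging to a point of some $\mathcal L_I$.

The bundle $V^{k-1}$ has rank $\dim\mathcal L$. A section of it over $\mathcal L$ with compact zero set has a mod 2 number of zeros. This number is invariant under homotopies with compact zero set. We compare two sections.

**The section $v$.** Its zeros on $\mathcal L$ are the points of $\mathcal Z\cap\{\rho=r\}$, and they are transverse. It has no zeros on $\mathcal L_I$ for $I\neq\emptyset$. Such a zero would be an irreducible solution of (2) of the kind excluded by (5).

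**The section $s$.** Fix a unit vector $e\in\mathbb R^3$ and put
$$s_l=\lambda_lf_le-\lambda_{l+1}\operatorname{Hol}_lf_{l+1}e\ \in\ (\operatorname{ad}E)_{y_l}\cong V_A.$$
This extends continuously to every $\mathcal L_I$, where the terms with $\lambda_i=0$ are omitted. At a zero of $s$ all the $\lambda_i$ are equal, hence equal to $r/k$. So $s$ also has no zeros on $\mathcal L_I$ for $I\ne\emptyset$.

Over $\mathcal L$, trivialise the $l$-th copy of $V$ by $f_l$. Then $s$ is the pull-back under $\operatorname{ev}$ of the map
$$\bar s:\Big\{\sum\lambda_i=r\Big\}\times\prod_l\Pi_l\to(\mathbb R^3)^{k-1},\qquad\bar s_l=\lambda_le-\lambda_{l+1}h_le.$$
The stabiliser of $e$ in $SO(3)=\mathbb{RP}^3$ is a projective line. It meets the generic plane $\Pi_l$ transversely in one point. So $\bar s$ has exactly one zero, and that zero is nondegenerate.

The map $\operatorname{ev}$ is transverse to the domain of $\bar s$, with preimage $\mathcal L$. Its restriction to $\mathcal L$ therefore has degree 1 by Lemma 8. Hence the mod 2 number of zeros of $s$ is 1.

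**The homotopy.** For $u\in[0,1]$ and vectors $e_{li}\in\mathbb R^3$, put
$$\sigma_l^u=(1-u)v_l+u\,s_l+u(1-u)\sum_{i=1}^k\lambda_if_ie_{li}.$$
This extends continuously to every $\mathcal L_I$ and is smooth on each.

At each point some $\lambda_i$ is positive. So for $0<u<1$, varying the $e_{li}$ moves $\sigma^u$ in every direction. For generic $e_{li}$, the section $\sigma$ is thus transverse to zero on each $(0,1)\times\mathcal L_I$. When $I\neq\emptyset$, (7) shows that this manifold has dimension less than $3(k-1)$, so $\sigma$ has no zeros on it. We have already checked that there are no zeros on these $\mathcal L_I$ at $u=0,1$.

Hence the zero set of $\sigma$ in $[0,1]\times\mathcal L$ is compact. It follows that $v$ has an odd number of zeros on $\mathcal L$. This contradicts Lemma 6 and proves Theorem 3. ∎

## 4. L-spaces

To allow arbitrary torsion in a definite filling, we need the signed version of the case $k=1$. It combines the energy gap of §3.2 with Donaldson's count of flat reducibles. Theorem 1 does not depend on this section.

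**Proposition 9.** *If $R_1,\dots,R_m$ are spherical space forms with $|\pi_1R_j|<120$, then $P\#R_1\#\cdots\#R_m$ has no positive definite filling.*

*Proof.* Suppose it has one. Surger loops of infinite order in homology to arrange $b_1=0$. Reverse the orientation and attach 3-handles. This gives $W$ with $b_1=b^+=0$ and boundary $-P\sqcup\bigsqcup_j-R_j$.

Form $M$ as in §3.2. It has charge $1/120$ and dimension 1, and it is orientable [D3, §5.4]. By Lemma 5, and because $\pi_1P$ is perfect, a divergent sequence loses exactly the instanton $J$ along the end $P$. Its body has charge 0, trivial limits and index $-3$, so it is reducible.

The flat reducibles with trivial limits are $\chi\oplus\chi^{-1}$, where $\chi$ is a character of the finite group $H=H_1(W)/\operatorname{im}H_1(\partial W)$. We use the following results of [D2, §§2–4]; see [Da, §2] for cylindrical ends.

1. The small perturbation can be chosen so that irreducible solutions are regular, and the reducible solutions of charge zero are exactly these flat connections, each with $H^1=0$.
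2. After truncating $M$, the signed number of boundary points arising from $\chi\oplus\chi^{-1}$ is $\epsilon(\chi)$ if $\chi^2=1$, and $2\epsilon(\chi)$ otherwise, up to one overall sign. Here $\epsilon(\chi)=\pm1$ compares the complex orientation of the determinant line at $\chi\oplus\chi^{-1}$ with that at $\theta$.
3. On a closed 4-manifold, $\epsilon(\chi)=(-1)^{c_1(\chi)^2}$.

In [Da] the ends are integral homology spheres. Statements (1) and (2) use the ends $R_j$ only through the nondegeneracy of $\theta$ there, which holds in our case.

Since $\chi$ is trivial on $\partial W$, it extends trivially over the other half of the double of $W$. By excision, $\epsilon(\chi)$ can be computed on that double. There $c_1(\chi)$ is torsion, so $\epsilon(\chi)=1$.

The truncated moduli space is thus a compact oriented 1-manifold with signed boundary count $\pm|H|\ne0$. This is impossible. ∎

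*Proof of Theorem 2.* For a large odd integer $c$, put
$$Y=P\ \#\ (k-1)Q_{2k}\ \#-cT .$$
The order $|H_1(Y)|=4^{k-1}3^c$ is not a square. So $Y$ is not rationally cobordant to an integral homology sphere.

We have $\frac1{120}+\frac{k-1}{32k+4}<\frac1{24}$, so Theorem 3 gives $\beta^-(Y)\ge k$. By (B), Lemma 4(3) and Theorem 3,
$$\beta^+(Y)\ge\beta^-(cT)-k\ge c-k,$$
which is at least $k$ once $c\ge2k$.

Suppose $Y$ has a positive definite filling. Cap off each $Q_{2k}$ with its plumbing, with the orientation reversed. This gives a positive definite filling of $P\#-cT$, contradicting Proposition 9.

Finally, suppose $X$ is a negative definite filling of $Y$. Every spin$^c$ structure on $X$ satisfies
$$c_1(\mathfrak s)^2+b_2(X)\le4d(Y,\mathfrak s|_Y)$$
by [OSz, Theorem 9.6]. Every positive definite integral lattice has a characteristic covector of square at most its rank [OwS]. So some correction term of $Y$ is non-negative.

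Now apply the same inequality to the $E_6$ plumbing bounded by $T$. The three spin$^c$ structures on $T$ have extensions with $c_1^2=0,-\frac{16}3,-\frac{16}3$. Hence every correction term of $T$ is at least $\frac16$. By additivity, every correction term of $Y$ is at most
$$2+(k-1)\max_{\mathfrak t} d(Q_{2k},\mathfrak t)-\frac c6 .$$
This is negative for large $c$, a contradiction. For $k=1$, the value $c=13$ suffices. ∎

## References

[AHS] M. Atiyah, N. Hitchin, I. Singer, *Self-duality in four-dimensional Riemannian geometry*, Proc. Roy. Soc. London A 362 (1978).

[Da] A. Daemi, *Chern–Simons functional and the homology cobordism group*, Duke Math. J. 169 (2020).

[DLM] A. Daemi, X. Liu, M. Miller Eismeier, *Instantons, indefinite 4-manifolds, and Dehn surgery*, arXiv:2608.27904.

[D1] S. Donaldson, *Connections, cohomology and the intersection forms of 4-manifolds*, J. Differential Geom. 24 (1986).

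[D2] S. Donaldson, *The orientation of Yang–Mills moduli spaces and 4-manifold topology*, J. Differential Geom. 26 (1987).

[D3] S. Donaldson, *Floer homology groups in Yang–Mills theory*, Cambridge University Press, 2002.

[DK] S. Donaldson, P. Kronheimer, *The geometry of four-manifolds*, Oxford University Press, 1990.

[FS] R. Fintushel, R. Stern, *Instanton homology of Seifert fibred homology three spheres*, Proc. London Math. Soc. 61 (1990).

[Fr] K. Frøyshov, *Mod 2 instanton homology and 4-manifolds with boundary*, preprint.

[Fu] M. Furuta, *Homology cobordism group of homology 3-spheres*, Invent. Math. 100 (1990).

[GL] M. Golla, K. Larson, *3-manifolds that bound no definite 4-manifold*, arXiv:2012.12929.

[K] P. Kronheimer, *Four-manifold invariants from higher-rank bundles*, J. Differential Geom. 70 (2005).

[NST] Y. Nozaki, K. Sato, M. Taniguchi, *Filtered instanton Floer homology and the homology cobordism group*, J. Eur. Math. Soc. (2024); arXiv:1905.04001.

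[NW] Y. Ni, Z. Wu, *Cosmetic surgeries on knots in $S^3$*, J. Reine Angew. Math. 706 (2015).

[OwS] B. Owens, S. Strle, *A characterization of the $\mathbb Z^n\oplus\mathbb Z(\delta)$ lattice and definite nonunimodular intersection forms*, Amer. J. Math. 134 (2012).

[OSz] P. Ozsváth, Z. Szabó, *Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary*, Adv. Math. 173 (2003).
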